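\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Wr}{\operatorname{Wr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Differential transcendence from wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the energy levels of the anharmonic oscillators $-d^2/ds^2+s^2+gs^{2m}$, $m\geq 2$, satisfy no algebraic differential equation in the coupling constant $g$. In fact the levels, together with all their derivatives, are algebraically independent, and the same holds for their perturbation series. The proof uses the logarithm of a non-linear Stokes automorphism.
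\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the energy levels of the quantum anharmonic oscillator satisfy no algebraic differential equation in the coupling constant. The oscillator is the standard example of a system that is believed not to be exactly solvable, and our result is a precise form of this belief. It is the analogue of H\"older's theorem \cite{Ho} for the gamma function.

The familiar pathologies of the levels do not decide the question. Their perturbation series diverge, and they can have infinitely many branch points, but solutions of non-linear differential equations display both phenomena. The obstruction we use is finer. It lies in the form of the non-linear map which describes the Stokes phenomenon at zero coupling.

\subsection{Anharmonic oscillators}

Fix an integer $m\geq 2$. For $g>0$ the operator
\[H_g=-\frac{d^2}{ds^2}+s^2+gs^{2m}\]
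on $L^2(\bR)$ has simple eigenvalues $E_0(g)<E_1(g)<\cdots$. They are real-analytic in $g$, the $n$th eigenfunction has parity $(-1)^n$, and $E_n(g)\to 2n+1$ as $g\to 0$; see \cite{RS,Si}. Write $\bC(\{g\})$ for the field of germs of meromorphic functions at $g=0$. It contains the field $\bC(g)$ of rational functions.

\begin{thm}
\label{main}
For every $m\geq 2$ the functions
\[\frac{d^jE_n}{dg^j},\qquad n\geq 0,\quad j\geq 0,\]
are algebraically independent over $\bC(\{g\})$. In particular, no level $E_n(g)$ satisfies a non-trivial algebraic differential equation.
\end{thm}

Functions which do satisfy such an equation over $\bC(g)$ are closed under field operations, integration, composition and inversion \cite{Ru}. So no level can be built by these operations from elementary, hypergeometric, elliptic, modular or Painlev\'e functions with fixed parameters. The condition on $m$ is necessary, since for $m=1$ one has $E_n=(2n+1)\sqrt{1+g}$.

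\subsection{Two consequences}

Let $\widehat E_n\in\bC[[g]]$ be the Rayleigh--Schr\"odinger series of the $n$th level.

\begin{cor}
\label{formal}
The series $\widehat E_n$, $n\geq 0$, together with all their derivatives, are algebraically independent over $\bC(\{g\})$.
\end{cor}

Next let $\cW$ be the space of real polynomials of degree $2m$ with positive leading coefficient. For $W\in\cW$ and $\beta\in\bR$, let $\lambda_n(W,\beta)$ be the $n$th eigenvalue of $-d^2/ds^2+W(s)+\beta s^2$.

\begin{cor}
\label{generic}
For $W=s^{2m}$, and for all $W$ outside a countable union of proper real-analytic subsets of $\cW$, the functions $\lambda_n(W,\cdot)$ and all their derivatives are algebraically independent over $\bC(\beta)$.
\end{cor}

We do not determine the exceptional potentials in this statement.

\subsection{The wall-crossing argument}

Put $g=-\hbar^{m-1}$. For small $\hbar$ the levels are determined by a condition $w(E,\hbar)=1$, where $w$ is a cross-ratio of solutions of the Schr\"odinger equation. The appropriate cross-ratio changes when $\hbar$ crosses the positive real axis. For even $m$ the change is the cluster transformation
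\[\Phi\colon (w,V)\mapsto \big(w(1+V),V\big),\]
in which $V$ is a second cross-ratio, exponentially small on that axis. For odd $m$ a further transformation takes place at the same time, but it turns out to be negligible.

We show that a differential relation between the levels is preserved by all powers of $\Phi$, and hence by the vector field
\[\log\Phi=\sum_{k\geq 1}\frac{(-1)^{k-1}}{k}\,V^k\cdot w\frac{\partial}{\partial w}.\]
The terms of this sum have different exponential sizes, and each one separately gives a solution of the linearised relation. There are too many such solutions for a relation of finite order.

\subsection{Relation to previous work}

The study of the levels as analytic functions of $g$ was begun by Bender and Wu \cite{BW} and Simon \cite{Si}, and Borel summability was proved by Graffi, Grecchi and Simon \cite{GGS}. For $m=2$, Eremenko and Gabrielov \cite{EG} proved that the levels of one parity are branches of a single function. Their description of its singularities excludes linear equations with rational coefficients. To our knowledge the non-linear question has not been settled before, even for the ground state of the quartic oscillator.

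The transformation $\Phi$ is not new. It is an instance of the formula of Voros \cite{Vo} and Delabaere, Dillinger and Pham \cite{DDP1}, who treat low-lying levels in \cite{DDP2}. Gaiotto, Moore and Neitzke \cite{GMN} expressed such formulae in terms of cross-ratios, and identified them with the wall-crossing automorphisms of Kontsevich and Soibelman \cite{KS}. We use the formulation in which the cross-ratios are controlled on half-planes and their jumps are regarded as non-linear Stokes data, as in \cite{GMN} and \cite[Sections 6 and 10]{Br}.

The principle that the components of the logarithm of a Stokes automorphism solve the linearised equation is due to \'Ecalle \cite{Ec}, in whose theory they are the alien derivatives. We apply it without assuming any resurgence property. The proof of Theorem \ref{main} needs only leading-order asymptotics on sectors of opening greater than $\pi$, and we prove these directly.

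\subsection{Plan of the paper}

Section \ref{geom} describes the flat surface attached to the oscillator, and Section \ref{asy} contains the asymptotic estimates. In Section \ref{wall} we introduce two systems of co-ordinates and study the map which relates them. The results stated above are proved in Section \ref{proofs}.

\section{Subdominant solutions and trajectories}
\label{geom}

In this section we put the eigenvalue problem in semi-classical form, and choose the paths along which its solutions will be estimated.

\subsection{Subdominant solutions}

Let $\hbar$ range over the Riemann surface of the logarithm, and set $g=-\hbar^{m-1}$ and $x=\sqrt{\hbar}\,s$. The equation $H_gy=Ey$ becomes
\begin{equation}
\label{ode}
\hbar^2\,y''(x)=\big(Q(x)-\hbar E\big)\,y(x),\qquad Q(x)=x^2-x^{2m}.
\end{equation}
Throughout the paper we write
\[\alpha=\frac{2\pi}{m-1},\qquad A=\int_0^1\sqrt{Q(x)}\,dx>0,\qquad q=e^{-2A/\hbar}.\]
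We identify the positive $g$-axis with the ray $\arg\hbar=\alpha/2$.

We need the following standard facts \cite[Chapter 2]{Sib}. For each $j\in\bZ$, the solutions of \eqref{ode} which decay as $x\to\infty$ in the sector
\begin{equation}
\label{sector}
\big|(m+1)\arg x-\arg\hbar-(j+\tfrac12)\pi\big|<\tfrac{\pi}{2}
\end{equation}
form a one-dimensional space $Y_j$, which varies holomorphically with $(E,\hbar)$. On closed subsectors, a nonzero element of $Y_j$ is asymptotic to a fixed multiple of the decaying branch of $Q^{-1/4}\exp(-\hbar^{-1}\int\sqrt Q\,dx)$. The reflection $x\mapsto -x$ takes $Y_j$ to $Y_{j\pm(m+1)}$. When $\arg\hbar=\alpha/2$, the space $Y_0$ consists of the solutions which decay as $s\to+\infty$.

\subsection{The flat surface}

Take a flat cone of total angle $4\pi$, with polar co-ordinates $(\rho,\varphi)$. Slit it along the $2m-2$ rays given by $\rho\geq A$ and $\varphi\in\alpha\bZ$. Into each slit glue a Euclidean half-plane, identifying its boundary line with the union of the two lips.

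\begin{lemma}
\label{flat}
The resulting surface is isometric to the $x$-plane with the metric $|Q|\,|dx|^2$. The apex is $x=0$, near which $\varphi-2\arg x\to0$, and the tip of the slit $\varphi=0$ is $x=1$. On the slit cone $S=\rho e^{i\varphi}$ is a primitive of $\sqrt Q$, with $S\sim x^2/2$ at the apex.
\end{lemma}

\begin{proof}
The map $\zeta=x^{m-1}$ takes the wedge $0<\arg x<\alpha/2$ onto the upper half-plane, and
\[\sqrt Q\,dx=\frac{1}{m-1}\,\zeta^{\alpha/\pi-1}(1-\zeta^2)^{1/2}\,d\zeta.\]
Consider the flat polygon obtained from a sector of angle $\alpha$ by attaching a quadrant along each side, starting at distance $A$ from the vertex. It has one end, three angles $3\pi/2$, $\alpha$, $3\pi/2$, and a reflection symmetry. The displayed form is therefore the differential of its Schwarz--Christoffel map. Now reflect repeatedly in the sides of the wedge. The sectors assemble into the slit cone, and the quadrants pair up into half-planes.
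\end{proof}

Near infinity in the wedge one has $S\sim -ix^{m+1}/(m+1)$. Each inserted half-plane contributes an angle $\pi$ at infinity. So along a straight ray which goes to infinity in the sector $k\alpha<\varphi<(k+1)\alpha$ of the cone, with limiting polar angle $\varphi$, we have
\begin{equation}
\label{direction}
(m+1)\arg x\to\varphi+(k+\tfrac12)\pi.
\end{equation}

Let $T$ be the primitive of $dx/\sqrt Q$ on the part $|\varphi|<2\pi$ of the slit cone which satisfies $T-\log x\to 0$ at the apex. It has finite limits at $x=1$ and, since $m\geq 2$, along rays to infinity. Let $S',T'$ be the continuations of $S,T$ across the upper lip of the slit $\varphi=0$. The half-plane glued into this slit is then $\Im S'<0$. Continuing further across the lower lip gives
\begin{equation}
\label{lip}
S'=2A-S,\qquad T'=2T(1)-T.
\end{equation}

\subsection{Five paths}
\label{paths}

Fix a small angle $\theta>0$, and suppose that $\hbar$ lies in the half-plane
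\[\bH_\theta=\{\hbar:|\arg\hbar-\theta|<\pi/2\}.\]
We say that a path \emph{leads to} $Y_j$ if it goes to infinity in a closed subsector of \eqref{sector}.

For $k\in\{-1,0,1\}$ let $R_k$ be the ray $\varphi=\theta+k\pi$ issuing from the apex. By \eqref{direction},
\[R_0\text{ leads to }Y_0,\qquad R_1\text{ leads to }Y_{\lceil m/2\rceil},\qquad R_{-1}\text{ leads to }Y_*:=Y_{\lceil m/2\rceil-m-1}.\]
The first of these statements holds for all $0<\theta<\alpha$.

Let $L_1$ and $L_2$ be the straight lines which cross the upper and lower lips of the slit $\varphi=0$ at the points $S=2A$, and whose parts in the cone are
\[\{2A+te^{i\theta}:t\geq 0\},\qquad\{2A-te^{i\theta}:t\geq0\}\]
respectively. The second of these meets a ray $\varphi=-j\alpha$, with $0<j\alpha<\pi$, at distance $2A\sin\theta/\sin(j\alpha+\theta)$ from the apex. This is less than $A$ for small $\theta$, so neither line meets another slit or a zero of $Q$. Inside the half-plane both lines run to infinity with $\arg S'\to\theta-\pi$, so that $(m+1)\arg x\to\theta-\pi/2$. Thus the ends of $L_1$ lead to $Y_0$ and $Y_{-1}$, and the ends of $L_2$ lead to $Y_*$ and $Y_{-1}$.

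\section{Asymptotics in half-planes}
\label{asy}

We now estimate the subdominant solutions along these paths. All statements in this section are uniform for $E$ in a compact set, as $\hbar\to0$ in a closed subsector of $\bH_\theta$.

\subsection{The WKB approximation}

Take one of the five paths, oriented towards an infinite end. Let $\sigma$ and $\tau$ be primitives along it of $\sqrt Q\,dx$ and $dx/\sqrt Q$, with the square root chosen so that $e^{-i\theta}d\sigma>0$.

\begin{lemma}
\label{wkb}
There is a solution of \eqref{ode} of the form
\[y=Q^{-1/4}\exp\big(-\sigma/\hbar+E\tau/2\big)\cdot\chi,\]
with $\chi\to1$ at the chosen end, and with the following property. On the lines $L_i$ the quantities $\chi-1$ and $\hbar\,\partial_\sigma\chi$ are $O(\hbar)$. On the rays $R_k$ they are $O(\hbar/\rho)$ for $\rho\geq M|\hbar|$, where $M$ is a constant.
\end{lemma}

\begin{proof}
Put $p=-1/\hbar+E/(2Q)$. In the co-ordinate $\sigma$ the equation reads
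\[\partial_\sigma^2\chi+2p\,\partial_\sigma\chi=B\chi,\qquad B=Q^{-1/4}\partial_\sigma^2\big(Q^{1/4}\big)-\frac{E^2}{4Q^2}-\frac E2\,\partial_\sigma\Big(\frac1Q\Big).\]
The function $B$ is independent of $\hbar$. It is $O(|\sigma|^{-2})$ at infinity, so it is integrable on the lines, and it is $O(\rho^{-2})$ on the rays. Near the apex $|Q|\sim2\rho$. So if $M$ is large there is a $c>0$ such that $\Re(e^{i\theta}p)\leq -c/|\hbar|$ on the paths considered. The kernel of the Volterra equation
\[\chi(\sigma)=1+\int_\sigma^\infty K(\sigma,t)B(t)\chi(t)\,dt,\qquad K(\sigma,t)=\int_\sigma^t\exp\Big(2\int_u^tp\Big)du,\]
is therefore bounded by $|\hbar|/2c$. Iteration gives a solution with $\chi-1=O(|\hbar|\int_\sigma^\infty|B|)$. Differentiating the integral equation gives the same bound for $\hbar\,\partial_\sigma\chi$.
\end{proof}

We call this the solution with \emph{phase} $(\sigma,\tau)$ at the given end. On a line $L_i$, the solutions with phases $(\sigma,\tau)$ and $(-\sigma,-\tau)$ at the two ends have Wronskian
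\begin{equation}
\label{wronsk}
\frac2\hbar\,\big(1+O(\hbar)\big)
\end{equation}
with respect to $x$, up to a fourth root of unity coming from the choices of $Q^{-1/4}$.

\subsection{Behaviour at the origin}

Let $\psi_E(s)$ be the solution of Weber's equation $\psi''=(s^2-E)\psi$ which is asymptotic to $s^{(E-1)/2}e^{-s^2/2}$ for $|\arg s|<\pi/4$. It is a parabolic cylinder function, and
\begin{equation}
\label{gamma}
\psi_E(0)=\frac{\sqrt\pi}{\Gamma\big(\frac{3-E}{4}\big)},\qquad \psi_E'(0)=\frac{-2\sqrt\pi}{\Gamma\big(\frac{1-E}{4}\big)}.
\end{equation}

\begin{lemma}
\label{weber}
The following limits hold locally uniformly in $s\in\bC$.
\begin{itemize}
\item[(i)] If $y$ has phase $(S,T)$ on $R_0$, then $\hbar^{(1-E)/4}\,y(\sqrt\hbar\,s)\to\psi_E(s)$. This holds for every $0<\theta<\alpha$.
\item[(ii)] If $y$ has phase $(-S,-T)$ on $R_{\pm1}$, then $\hbar^{(1+E)/4}\,y(\sqrt\hbar\,s)\to C_\pm(E)\,\psi_{-E}(\mp is)$, where $C_\pm$ is entire and nowhere zero.
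\end{itemize}
\end{lemma}

\begin{proof}
In case (i), Lemma \ref{wkb} shows that the rescaled solution and its $s$-derivative are bounded at the point $\rho=M|\hbar|$, where $|s|\to\sqrt{2M}$. The equation $H_gy=Ey$ converges to Weber's equation. So every sequence of parameters with $\hbar\to0$ has a subsequence along which $E$, $\arg\hbar$ and the rescaled solution all converge.

The ray $R_0$ then converges to a ray in the $s$-plane with argument $\lim\,(\theta-\arg\hbar)/2\in(-\pi/4,\pi/4)$. By Lemma \ref{wkb} the limiting solution equals $s^{(E-1)/2}e^{-s^2/2}(1+O(s^{-2}))$ on this ray, so it is $\psi_E$. Case (ii) is the same, with $E$ and $s$ replaced by $-E$ and $\mp is$.
\end{proof}

\section{The wall-crossing map}
\label{wall}

In this section we attach four functions to each side of the ray $\arg\hbar=0$. We show that each set is controlled on a sector of opening greater than $\pi$, and then describe the map between the two sets.

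\subsection{Two systems of co-ordinates}

Fix a level $n\geq0$. For a solution $y$, viewed as a function of $s$, put
\[\big(\ell(y),\ell'(y)\big)=\begin{cases}\big(y(0),\,\partial_sy(0)\big)&\text{if $n$ is even,}\\ \big(\partial_sy(0),\,y(0)\big)&\text{if $n$ is odd.}\end{cases}\]
Thus $\ell'$ vanishes on the $n$th eigenfunction. Let $r_j(E,\hbar)$ be the value of $\ell'/\ell$ on $Y_j$, so that $r_{j\pm(m+1)}=-r_j$. Define meromorphic functions
\[a_+=r_0,\qquad a_-=r_{-1},\qquad b_+=r_{\lceil m/2\rceil},\qquad b_-=r_{\lfloor m/2\rfloor},\]
\begin{equation}
\label{defV}
V_\pm=\frac{2b_\pm\,(a_+-a_-)}{(b_\pm-a_+)(b_\pm+a_-)},
\end{equation}
\begin{equation}
\label{defU}
U_+=(b_+-b_-)\cdot\frac{b_+-a_+}{b_--a_+},\qquad U_-=(b_+-b_-)\cdot\frac{b_-+a_-}{b_++a_-}.
\end{equation}
If $m$ is even then $b_+=b_-$ and $U_\pm=0$.

Let $a^0(E)$ and $b^0(E)$ be the values of $\ell'/\ell$ on $\psi_E(s)$ and $\psi_{-E}(-is)$. By \eqref{gamma} there is a closed disc $\Delta_n$, with centre $2n+1$ and radius less than $1$, on which the following hold:
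\begin{itemize}
\item[(a)] $\ell$ vanishes on neither of these two Weber solutions;
\item[(b)] $a^0$ has a simple zero at $2n+1$, and no other zero;
\item[(c)] $b^0\neq0$ and $b^0\neq\pm a^0$.
\end{itemize}
Fix a sufficiently small $\delta>0$, and consider the sectors
\[\Sigma_\pm=\big\{\hbar:-\tfrac\pi2+\delta\leq\pm\arg\hbar\leq\tfrac\pi2+2\delta\big\},\qquad \Sigma_0=\big\{\hbar:|\arg\hbar|\leq\tfrac\pi4\big\}.\]
The sectors $\Sigma_\pm$ have opening $\pi+\delta$, and both contain $\Sigma_0$. From now on, statements about a sector refer to its points with $|\hbar|$ sufficiently small.

\begin{prop}
\label{bounds}
The functions $a_\pm,b_\pm,V_\pm,U_\pm$ are holomorphic on $\Delta_n\times\Sigma_\pm$. As $\hbar\to0$ in $\Sigma_\pm$ we have, uniformly in $E$,
\[a_\pm\to a^0,\qquad b_\pm\to b^0,\qquad |V_\pm|\asymp\big|\hbar^{-E/2}q\big|,\qquad U_\pm=O(q).\]
\end{prop}

Here $\asymp$ means that the ratio of the two sides lies between two positive constants.

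\begin{proof}
Complex conjugation of $(x,E,\hbar)$ takes $Y_j$ to $Y_{-1-j}$. It exchanges $(a_+,b_+)$ with $(a_-,-b_-)$, and hence $(V_+,U_+)$ with $(V_-,U_-)$. So it is enough to treat the upper sign. The sector $\Sigma_+$ is covered by closed subsectors of $\bH_{\delta/2}$ and $\bH_{3\delta}$, so we can apply Section \ref{asy}. Lemma \ref{weber} gives the statements about $a_+$ and $b_+$.

Let $y_0\in Y_0$, $y_{-1}\in Y_{-1}$ and $y_*\in Y_*$ have phases $(S,T)$, $(-S',-T')$ and $(-S,-T)$ respectively. Each of these solutions is reached by two of the paths of Section \ref{paths}. The two normalisations agree, because the asymptotic form of a subdominant solution is valid throughout its sector. The value of $\ell'/\ell$ on $Y_*$ is $-b_+$, so
\[\frac{a_+-a_-}{b_++a_-}=\pm\frac{\Wr(y_0,y_{-1})}{\Wr(y_{-1},y_*)}\cdot\frac{\ell(y_*)}{\ell(y_0)}.\]
Applying \eqref{wronsk} on $L_1$, and then on $L_2$ together with \eqref{lip}, we obtain
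\[|\Wr(y_0,y_{-1})|\asymp|\hbar|^{-1},\qquad|\Wr(y_{-1},y_*)|\asymp|\hbar\,q|^{-1}.\]
By Lemma \ref{weber} and property (a),
\[|\ell(y_0)|\asymp\big|\hbar^{(E-1)/4}\big|,\qquad|\ell(y_*)|\asymp\big|\hbar^{(-E-1)/4}\big|.\]
So the quotient $(a_+-a_-)/(b_++a_-)$ is holomorphic, with modulus $\asymp|\hbar^{-E/2}q|$. The remaining factor $2b_+/(b_+-a_+)$ of $V_+$ has a finite nonzero limit by (c).

It remains to bound $U_+$ when $m$ is odd. In this case the rotation $x\mapsto ix$ preserves \eqref{ode} up to the change $E\mapsto-E$. It takes $Y_0,Y_{-1},Y_*$ to $Y_{\lceil m/2\rceil},Y_{\lfloor m/2\rfloor},Y_0$. The same computation along the rotated paths, again using (a), shows that $(b_+-b_-)/(b_--a_+)$ is holomorphic, with modulus $\asymp|\hbar^{E/2}q|$. This is $O(q)$, since $\Re E>0$ on $\Delta_n$.
\end{proof}

\subsection{Continuation of the levels}
\label{cont}

By Lemma \ref{weber}(i), the convergence $a_+\to a^0$ holds on the larger sector
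\[\widetilde\Sigma=\big\{\hbar:-\tfrac\pi2+\delta\leq\arg\hbar\leq\tfrac\pi2+\tfrac\alpha2\big\}.\]
Rouch\'e's theorem shows that for $\hbar\in\widetilde\Sigma$ the function $a_+(\cdot,\hbar)$ has a unique zero in $\Delta_n$, which depends holomorphically on $\hbar$ and tends to $2n+1$. On the ray $\arg\hbar=\alpha/2$ the $n$th eigenfunction spans $Y_0$ and is killed by $\ell'$, so this zero is the $n$th level. We keep the notation $E_n$ for the resulting function on $\widetilde\Sigma$.

\subsection{The map and its logarithm}

Now regard $(a_-,a_+,b_-,b_+)$ as independent variables. Near the locus where $a_+=a_-$ and $b_+=b_-\notin\{0,\pm a_+\}$, the formulae \eqref{defV} and \eqref{defU} define two systems of co-ordinates $(a_\pm,b_\pm,V_\pm,U_\pm)$. We call the change of co-ordinates
\[\Phi\colon(a_-,b_-,V_-,U_-)\mapsto(a_+,b_+,V_+,U_+)\]
the \emph{wall-crossing map}. We view it as a self-map of $(a,b,V,U)$-space. It is holomorphic near the locus
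\[Z=\big\{V=U=0,\ b\neq0,\ b\neq\pm a\big\},\]
which it fixes pointwise. So every iterate $\Phi^t$, $t\in\bZ_{\geq0}$, is defined near $Z$.

\begin{lemma}
\label{log}
There is a Taylor expansion
\[a\circ\Phi^t=a+\sum_{k\geq1}p_k(t;a,b,V,U),\]
in which $p_k$ is holomorphic in $(a,b)$, homogeneous of degree $k$ in $(V,U)$, and a polynomial in $t$ without constant term. The coefficient $\xi_k$ of $t$ in $p_k$ satisfies
\begin{equation}
\label{xi}
\xi_k(0,b,V,0)=\frac{(-1)^{k-1}}{2k}\cdot b\,V^k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\fm$ be the ideal generated by $V$ and $U$. By \eqref{defV} and \eqref{defU}, the map $\Phi$ changes $a$ and $b$ by elements of $\fm$, and changes $V$ and $U$ by elements of $\fm^2$. Hence $\Phi^*-1$ takes $\fm^i$ into $\fm^{i+1}$. The first claim follows from the identity
\[(\Phi^t)^*=\sum_{i\geq0}\binom ti(\Phi^*-1)^i.\]

The locus $U=0$ corresponds to $b_+=b_-$, so $\Phi$ preserves it, and fixes $b$ and $V$ on it. Put $w=(b+a)/(b-a)$. On this locus \eqref{defV} is equivalent to $\Phi^*w=w(1+V)$. Starting from $a=0$, where $w=1$, we find that
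\[a\circ\Phi^t(0,b,V,0)=b\,\tanh\Big(\frac t2\log(1+V)\Big).\]
The coefficient of $t$ is $\frac b2\log(1+V)$, which gives \eqref{xi}.
\end{proof}

\section{Differential independence}
\label{proofs}

In this section we prove Theorem \ref{main} and its corollaries. A holomorphic function on a sector will be called \emph{moderate} if it is $O(|\hbar|^{-C})$ for some $C$, and \emph{exponentially small} if it is $O(e^{-c/|\hbar|})$ for some $c>0$.

\subsection{A vanishing lemma}

We shall use the following form of Watson's lemma.

\begin{lemma}
\label{watson}
Let $f$ be moderate on a sector of opening greater than $\pi$, and exponentially small along one interior ray. Then $f=0$.
\end{lemma}

\begin{proof}
After multiplying by a power of $\hbar$ we can assume that $f$ is bounded. Write the opening as $\pi/\kappa$ with $\kappa<1$, and let $\zeta$ be a suitable rotation of $\hbar^{-\kappa}$. Then $f$ is bounded on a half-plane $\Re\zeta\geq R$, and decays faster than any exponential along a ray which divides this half-plane into two angles smaller than $\pi$.

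For each $\lambda>0$, the Phragm\'en--Lindel\"of principle shows that $e^{\lambda\zeta}f$ is bounded in both angles. It is therefore bounded on the half-plane by its supremum on the boundary, which is at most $e^{\lambda R}\sup|f|$. Letting $\lambda\to\infty$ gives $f=0$.
\end{proof}

\subsection{Deforming the levels}

Fix $N\geq0$. For each $n\leq N$ take the functions of Proposition \ref{bounds}, and put $v_\pm=V_\pm/q$ and $u_\pm=U_\pm/q$. We introduce a new variable $z$ to take the place of $q$, and define
\[\gamma_n^\pm(E;z,\hbar)=\big(a_\pm,\ b_\pm,\ zv_\pm,\ zu_\pm\big),\qquad E\in\Delta_n,\quad\hbar\in\Sigma_\pm,\quad|z|\leq|\hbar|^{N+2}.\]
Since $\Re E<2N+2$, this tends uniformly to $(a^0,b^0,0,0)\in Z$ as $\hbar\to0$. So for each fixed $t\in\bZ_{\geq0}$ the function
\[E\mapsto a\circ\Phi^t\big(\gamma_n^\pm(E;z,\hbar)\big)\]
tends uniformly to $a^0$. For small $\hbar$ it therefore has a unique zero $E^\pm_{n,t}(z,\hbar)\in\Delta_n$, which is holomorphic in $(z,\hbar)$. Note that $E_{n,0}^+=E_n$.

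\begin{lemma}
\label{deform}
These functions have the following properties.
\begin{itemize}
\item[(i)] On $\Sigma_0$ one has $E^+_{n,t}(q,\hbar)=E^-_{n,t+1}(q,\hbar)$.
\item[(ii)] On $\Sigma_0$ the difference $E^+_{n,t}-E^-_{n,t}$ is exponentially small, uniformly in $z$.
\item[(iii)] The Taylor coefficients of $E^+_{n,t}$ in $z$ are polynomials in $t$, and coefficient by coefficient
\[E^+_{n,t}=E_n+t\sum_{k\geq1}\eta_{n,k}(\hbar)\,z^k\pmod{t^2},\]
where $|\eta_{n,k}|=|\hbar|^{-k(n+1/2)+o(1)}$ as $\hbar\to0$ in $\Sigma_0$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\Sigma_0$ the function $q$ is exponentially small, so we may put $z=q$. The definition of $\Phi$ then gives $\gamma_n^+(E;q,\hbar)=\Phi(\gamma_n^-(E;q,\hbar))$, which proves (i).

By the first part of the proof of Lemma \ref{log}, the same identity shows that $a_+-a_-$ and $b_+-b_-$ are $O(|V_-|+|U_-|)$, while $V_+-V_-$ and $U_+-U_-$ are $O((|V_-|+|U_-|)^2)$. The last two differences remain exponentially small after division by $q$. Hence $\gamma_n^+-\gamma_n^-$ is exponentially small, uniformly in $E$ and $z$. Since the zero of $a^0$ is simple, this gives (ii).

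By Lemma \ref{log}, the equation defining $E^+_{n,t}$ is
\[a_++\sum_{k\geq1}z^k\,p_k(t;a_+,b_+,v_+,u_+)=0.\]
Solving recursively in powers of $z$ gives coefficients which are polynomials in $t$. To first order in $t$ we obtain
\[\eta_{n,k}=-\frac{\xi_k(0,b_+,v_+,u_+)}{\partial_Ea_+}\bigg|_{E=E_n}.\]
At $E=E_n$ the quantities $b_+$ and $\partial_Ea_+$ have nonzero limits, and $u_+$ is bounded. Moreover $|v_+|=|\hbar|^{-(n+1/2)+o(1)}$, which tends to infinity. So the monomial \eqref{xi} dominates the homogeneous polynomial $\xi_k$, and (iii) follows.
\end{proof}

\subsection{Propagating a relation}

Introduce the derivations
\[\partial=\hbar^2\frac{d}{d\hbar},\qquad\cD=\hbar^2\frac{\partial}{\partial\hbar}+2Az\frac{\partial}{\partial z}.\]
Since $\partial q=2Aq$, the substitution $z=q$ turns $\cD$ into $\partial$. Let $P$ be a polynomial with coefficients in $\bC(\{\hbar\})$, in variables $X_{n,j}$ indexed by $0\leq n\leq N$ and $0\leq j<r$. We call $P$ a \emph{relation} if $P(\partial^jE_n)=0$ on $\Sigma_+$.

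\begin{prop}
\label{linear}
Let $P$ be a relation, and let $c_{n,j}(\hbar)$ be the value of $\partial P/\partial X_{n,j}$ on the levels and their derivatives. Then for every $k\geq1$,
\begin{equation}
\label{lin}
\sum_{n,j}c_{n,j}\cdot(\partial+2Ak)^j\,\eta_{n,k}=0.
\end{equation}
\end{prop}

\begin{proof}
For $t\in\bZ_{\geq0}$ put
\[F^\pm_t(z,\hbar)=P\big(\cD^jE^\pm_{n,t}\big)=\sum_{k\geq0}f^\pm_{t,k}(\hbar)\,z^k.\]
Shrink the sectors slightly, keeping the openings of $\Sigma_\pm$ greater than $\pi$, and restrict to $|z|\leq|\hbar|^{N+3}$. The functions $E^\pm_{n,t}$ are bounded, so Cauchy's estimates show that $F^\pm_t$ is moderate, uniformly in $z$. Hence for each $t$ there is a constant $C$ such that, for all $k$,
\begin{equation}
\label{cauchy}
|f^\pm_{t,k}|\leq C\,|\hbar|^{-C-k(N+3)}\quad\text{on }\Sigma_\pm.
\end{equation}

We claim that $F_t^+=0$ for all $t$. For $t=0$ this is the hypothesis on $P$. Suppose that $F^+_t=0$. Lemma \ref{deform}(i) then gives
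\[\sum_{k\geq0}f^-_{t+1,k}(\hbar)\,q^k=0\]
for small real $\hbar>0$. If the coefficients with index less than $k$ vanish, then
\[f^-_{t+1,k}=-\sum_{i>k}f^-_{t+1,i}\,q^{i-k}\]
is exponentially small on the positive axis, by \eqref{cauchy}. It is moderate on $\Sigma_-$, so it vanishes by Lemma \ref{watson}. By induction on $k$ we conclude that $F^-_{t+1}=0$.

Lemma \ref{deform}(ii) and Cauchy's estimates now show that each $f^+_{t+1,k}$ is exponentially small on the positive axis. Applying Lemma \ref{watson} on $\Sigma_+$ gives $F^+_{t+1}=0$, which proves the claim.

By Lemma \ref{deform}(iii), for fixed $k$ the coefficient $f^+_{t,k}$ is a polynomial in $t$ whose coefficients are functions of $\hbar$. It vanishes at all non-negative integers, so it is the zero polynomial. Its coefficient of $t$ is the left-hand side of \eqref{lin}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It remains to see that the equations \eqref{lin} have no nonzero solution.

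\begin{lemma}
\label{det}
Put $K=r(N+1)$. The $K\times K$ matrix with entries $(\partial+2Ak)^j\eta_{n,k}$, whose rows are indexed by $1\leq k\leq K$ and whose columns are indexed by the pairs $(n,j)$, is invertible for all small real $\hbar>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{deform}(iii), the function $\log\eta_{n,k}$ is holomorphic on $\Sigma_0$, and its real part is $O(\log(1/|\hbar|))$. Apply the Borel--Carath\'eodory inequality on the disc of radius $\hbar/2$ about a point $\hbar>0$. It shows that $\partial^i\log\eta_{n,k}\to0$ for every $i\geq1$. Hence
\[(\partial+2Ak)^j\eta_{n,k}=\big((2Ak)^j+o(1)\big)\cdot\eta_{n,k}.\]

Expand the determinant by Laplace's rule, grouping together the columns with the same $n$. The terms are indexed by the partitions of $\{1,\dots,K\}$ into subsets $I_0,\dots,I_N$ of size $r$. Up to sign, such a term is
\[\prod_{n=0}^N\Big(\det\big((2Ak)^j\big)_{k\in I_n,\,0\leq j<r}+o(1)\Big)\prod_{k\in I_n}\eta_{n,k}.\]
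The Vandermonde determinants are nonzero, so this term has modulus $\hbar^{-e+o(1)}$, where
\[e=\sum_{n=0}^N\big(n+\tfrac12\big)\sum_{k\in I_n}k.\]
Suppose that $n<n'$, and that some $k\in I_n$ is larger than some $k'\in I_{n'}$. Exchanging $k$ and $k'$ then strictly increases $e$. So $e$ attains its maximum at exactly one partition, namely $I_n=\{nr+1,\dots,nr+r\}$. The corresponding term dominates all the others as $\hbar\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is a non-trivial algebraic relation between the functions $d^jE_n/dg^j$. Put $g=-\hbar^{m-1}$. The derivatives with respect to $g$ are related to the functions $\partial^jE_n$ by an invertible triangular substitution over $\bC(\{\hbar\})$. So there is a nonzero polynomial $P$ with $P(\partial^jE_n)=0$ on the ray $\arg\hbar=\alpha/2$. By Section \ref{cont} this identity extends to $\widetilde\Sigma\supset\Sigma_+$, so $P$ is a relation.

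Choose a nonzero relation $P$ in the same variables with the least possible total degree. By Proposition \ref{linear} and Lemma \ref{det}, the functions $c_{n,j}$ vanish for small $\hbar>0$, and hence identically. So the partial derivatives of $P$ are relations too, and by minimality they are all zero. Thus $P$ is an element of $\bC(\{\hbar\})$. Being a relation, it is zero, which is a contradiction.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{formal}]
We use the following result of \cite{GGS}; see also \cite[Section XII.4]{RS}. On a sector containing the positive $g$-axis, the difference between $E_n(g)$ and the sum of the first $k$ terms of $\widehat E_n$ is bounded by $C^{k+1}\,((m-1)k)!\,|g|^k$, with $C$ independent of $k$. In the variable $\hbar$ this is an asymptotic expansion of Gevrey order $1$. Such expansions are compatible with sums, products and derivatives.

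Suppose that the series $\widehat E_n$ satisfy a differential relation over $\bC(\{g\})$. Substituting the functions $E_n$ gives a function whose Gevrey expansion is zero. It is therefore exponentially small on the ray $\arg\hbar=\alpha/2$. It is also moderate on a subsector of $\widetilde\Sigma$ which has opening greater than $\pi$ and contains this ray in its interior. So it vanishes by Lemma \ref{watson}, and the relation is trivial by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
For $\beta>0$, rescaling $s$ gives
\[\lambda_n(s^{2m},\beta)=\beta^{1/2}E_n(g),\qquad g=\beta^{-(m+1)/2}.\]
Since $\beta^{1/2}$ is algebraic over $\bC(g)$, the case $W=s^{2m}$ follows from Theorem \ref{main}.

The eigenvalues $\lambda_n$ are simple, and hence real-analytic on the connected manifold $\cW\times\bR$. Take a finite set of distinct monomials in $\beta$ and the functions $\partial_\beta^j\lambda_n$, and form their Wronskian with respect to $\beta$. By the first paragraph it is nonzero at some point $(s^{2m},\beta_0)$. Its zero locus on $\cW\times\{\beta_0\}$ is therefore a proper real-analytic subset of $\cW$. For $W$ outside this subset the monomials are linearly independent over $\bC$. There are only countably many finite sets of monomials, so the result follows.
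\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} C.~M. Bender and T.~T. Wu, \emph{Anharmonic oscillator}, Phys. Rev. \textbf{184} (1969), 1231--1260.

\bibitem{Br} T. Bridgeland, \emph{Geometry from Donaldson-Thomas invariants}, arXiv:1912.06504.

\bibitem{DDP1} E. Delabaere, H. Dillinger and F. Pham, \emph{R\'esurgence de Voros et p\'eriodes des courbes hyperelliptiques}, Ann. Inst. Fourier \textbf{43} (1993), 163--199.

\bibitem{DDP2} E. Delabaere, H. Dillinger and F. Pham, \emph{Exact semiclassical expansions for one-dimensional quantum oscillators}, J. Math. Phys. \textbf{38} (1997), 6126--6184.

\bibitem{Ec} J. \'Ecalle, \emph{Les fonctions r\'esurgentes I--III}, Publ. Math. d'Orsay, 1981--1985.

\bibitem{EG} A. Eremenko and A. Gabrielov, \emph{Analytic continuation of eigenvalues of a quartic oscillator}, Comm. Math. Phys. \textbf{287} (2009), 431--457.

\bibitem{GMN} D. Gaiotto, G.~W. Moore and A. Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. \textbf{234} (2013), 239--403.

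\bibitem{GGS} S. Graffi, V. Grecchi and B. Simon, \emph{Borel summability: application to the anharmonic oscillator}, Phys. Lett. B \textbf{32} (1970), 631--634.

\bibitem{Ho} O. H\"older, \emph{Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann. \textbf{28} (1887), 1--13.

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics IV: Analysis of operators}, Academic Press, 1978.

\bibitem{Ru} L.~A. Rubel, \emph{A survey of transcendentally transcendental functions}, Amer. Math. Monthly \textbf{96} (1989), 777--788.

\bibitem{Sib} Y. Sibuya, \emph{Global theory of a second order linear ordinary differential equation with a polynomial coefficient}, North-Holland, 1975.

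\bibitem{Si} B. Simon, \emph{Coupling constant analyticity for the anharmonic oscillator}, Ann. Physics \textbf{58} (1970), 76--136.

\bibitem{Vo} A. Voros, \emph{The return of the quartic oscillator. The complex WKB method}, Ann. Inst. H. Poincar\'e Sect. A \textbf{39} (1983), 211--338.

\end{thebibliography}

\end{document}
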